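\documentclass[reqno]{amsproc}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\AO}{A\mathcal O(G)}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Orientations, remainders, and tension polynomials]
{Orientations, colorings, and division with remainder:
Reciprocity for tension polynomials of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short elementary proof of Chen's decomposition and
reciprocity theorems for the integral and modular tension polynomials
of a graph. When an integral tension with values between $0$ and $q$
is divided by $q$, the remainder comes from a coloring and the
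quotient is a reversal of directed cuts. This one observation yields:
(i) polynomiality and the reciprocity laws; (ii) the decomposition of
the modular tension polynomial over cut-equivalence classes of acyclic
orientations; and (iii) the fact that the Tutte polynomial counts
these classes at $(1,0)$. No Ehrhart theory, total unimodularity, or
subgroup arrangements are used.
\end{abstract}

\maketitle

\section{Introduction}

Stanley \cite{Stanley73} showed that the values of the chromatic
polynomial at negative integers count, up to sign, colorings paired
with compatible acyclic orientations. Kochol \cite{Kochol} studied two
relatives of the chromatic polynomial, which count nowhere-zero
integral and modular tensions, and Chen \cite{Chen} interpreted their
values at zero and at negative integers by means of lattice polytopes.
The purpose of this paper is to prove Chen's theorems in full by a
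direct count. All the facts needed are proved below.

Let $G=(V,E)$ be a loopless graph, multiple edges being allowed, with
$n\geq1$ vertices and $k$ components, and put $r=n-k$. An orientation
is {\em acyclic} if it has no directed circuit; $\AO$ denotes the set
of acyclic orientations. Given an orientation $\e$ and an abelian group
$A$, a function $f:E\to A$ is a {\em tension} of $(G,\e)$ if, whenever
a circuit is traversed, $f$ has the same sum on the forward edges as on
the backward edges. The tensions form a group $T(G,\e;A)$.
Inequalities between functions are understood pointwise. For positive
integers $q$, let
\begin{align*}
\tau_\Z(G,\e;q)&:=\#\{f\in T(G,\e;\Z)\mid 0<f<q\},\\
\bar\tau_\Z(G,\e;q)&:=\#\{f\in T(G,\e;\Z)\mid 0\leq f\leq q\},\\
\tau_\Z(G,q)&:=\#\{f\in T(G,\e;\Z)\mid 0<|f|<q\}.
\end{align*}
The last number turns out not to depend on $\e$. Let $\bar\tau_\Z(G,q)$
be the number of pairs $(\e,f)$ with $\e\in\AO$, $f\in T(G,\e;\Z)$,
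and $0\leq f\leq q$. The first result to be proved is Theorem~1.2 of
\cite{Chen}.

\begin{thm}[Chen]\label{Integral}
For $\e\in\AO$, the functions $\tau_\Z(G,\e;q)$ and
$\bar\tau_\Z(G,\e;q)$ are polynomials of degree $r$ in $q$, and
\begin{equation}\label{Local-RL}
\tau_\Z(G,\e;-t)=(-1)^r\bar\tau_\Z(G,\e;t),\qquad
\bar\tau_\Z(G,\e;0)=1.
\end{equation}
The functions $\tau_\Z(G,q)$ and $\bar\tau_\Z(G,q)$ are also
polynomials of degree $r$, with
\begin{equation}\label{Integral-Sum}
\tau_\Z(G,t)=\sum_{\e\in\AO}\tau_\Z(G,\e;t),\qquad
\bar\tau_\Z(G,t)=\sum_{\e\in\AO}\bar\tau_\Z(G,\e;t).
\end{equation}
Moreover, $\tau_\Z(G,-t)=(-1)^r\bar\tau_\Z(G,t)$, and
$(-1)^r\tau_\Z(G,0)=|\AO|$.
\end{thm}

For the modular polynomial the orientations must be grouped into
classes. A {\em cut} is the set of edges between a vertex set $S$ and
its complement; it is {\em directed} if its arrows all leave $S$ or
all enter $S$. A {\em bond} is a minimal nonempty cut. Let
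$E(\e\neq\varrho)$ be the set of edges on which two orientations $\e$
and $\varrho$ differ. They are {\em cut-equivalent}, written
$\e\sim\varrho$, if this set is empty or is a cut that is a disjoint
union of directed bonds of $(G,\e)$. Lemma~\ref{Cut} shows that $\sim$
is an equivalence relation preserving acyclicity. Let $[\AO]$ be a set
of representatives for the classes of acyclic orientations.

Let $\tau(G,q)$ be the number of nowhere-zero tensions of $(G,\e)$
with values in an abelian group of order $q$. Let $\bar\tau(G,q)$ be
the number of pairs $(\e,f)$ with $\e\in[\AO]$, $f\in T(G,\e;\Z)$, and
$0\leq f\leq q$. The main result is Theorem~1.3 of \cite{Chen}.

\begin{thm}[Chen]\label{Modular}
The functions $\tau(G,q)$ and $\bar\tau(G,q)$ do not depend on the
choices of orientation, group, or representatives. They are
polynomials of degree $r$, with
\begin{equation}\label{Modular-Sum}
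\tau(G,t)=\sum_{\e\in[\AO]}\tau_\Z(G,\e;t),\qquad
\bar\tau(G,t)=\sum_{\e\in[\AO]}\bar\tau_\Z(G,\e;t).
\end{equation}
Moreover, $\tau(G,-t)=(-1)^r\bar\tau(G,t)$, and $(-1)^r\tau(G,0)$ is
the number of cut-equivalence classes of acyclic orientations of $G$.
\end{thm}

\begin{cor}[Chen]\label{Tutte}
The Tutte polynomial of $G$ satisfies
\[
T(G;t,0)=(-1)^r\tau(G,1-t)=\bar\tau(G,t-1).
\]
In particular, $T(G;1,0)$ is the number of cut-equivalence classes of
acyclic orientations of $G$.
\end{cor}

Our proof rests on one pair of identities. A {\em $q$-coloring} is any
map $c:V\to\{0,1,\ldots,q-1\}$. Let $\chi(G,\varrho;q)$ count the
$q$-colorings with $c(u)>c(v)$ for every arrow $u\to v$ of $\varrho$,
and let $\bar\chi(G,\varrho;q)$ count those with $c(u)\geq c(v)$. We
shall see that
\begin{equation}\label{Key}
q^k\tau_\Z(G,\e;q)=\sum_{\varrho\sim\e}\chi(G,\varrho;q),\qquad
q^k\bar\tau_\Z(G,\e;q)=\sum_{\varrho\sim\e}\bar\chi(G,\varrho;q).
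\end{equation}
Independence of the representative is visible in \eqref{Key}. Summing
over classes gives \eqref{Modular-Sum}, and reciprocity comes down to
$\binom{-x}{n}=(-1)^n\binom{x+n-1}{n}$. A half-open version of the
same count gives the values at zero.

The first formulas in \eqref{Integral-Sum} and \eqref{Modular-Sum} go
back to Kochol \cite{Kochol}. Chen derives the modular one by lifting
modular tensions to integral ones and computing the sizes of the
fibers. Breuer and Sanyal \cite{Breuer-Sanyal} give a shorter
polytopal treatment, worked out for flows and sketched for tensions, in
which the modular objects are lattice points in parallel slices of a
cube. Awan and Bernardi \cite{Awan-Bernardi} relate polytopes to
cocircuit reversal classes in regular oriented matroids. These
treatments depend on the integrality of the polytopes, on Ehrhart's
theorem together with its constant term, and on Ehrhart--Macdonald
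reciprocity. The proof below needs none of the three, and no analysis
of fibers of varying size. It does use the vertices of $G$, so it does
not cover flows or regular matroids as the polytopal method does. For
the evaluation $T(G;1,0)$, see also Gioan \cite{Gioan} and Macauley
and Mortveit \cite{Macauley-Mortveit}.

Several ingredients are borrowed. Lemma~\ref{Cut} is a form of
criteria of Pretzel \cite{Pretzel} and Chen \cite[Section~6]{Chen},
and Lemma~\ref{Order}, with its proof, is Stanley's
\cite{Stanley70,Stanley72}. The closest antecedent of \eqref{Key} is
due to Develin, Macauley, and Reiner \cite[Section~2]{DMR}, who use
fractional parts to write a chamber of the toric graphic arrangement as
a union indexed by a class of acyclic orientations; the first identity
in \eqref{Key} is a discrete counterpart of this. Unions over such
classes also define the toric $P$-partitions of \cite{AGRR}, and
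fractional parts underlie the triangulations in
\cite{Stanley77,Lam-Postnikov}. What is offered here is the count in
Proposition~\ref{Division}, which treats open, closed, and half-open
bounds at once, and the deduction of Chen's theorems from it.

\section{Tensions and cut-equivalence}

For an orientation $\e$ and a map $c:V\to A$, define $\delta_\e c:E\to
A$ by $(\delta_\e c)(x)=c(u)-c(v)$, where $\e$ directs $x$ from $u$ to
$v$. This is a tension, since its signed sum around a circuit
telescopes. The converse is classical.

\begin{lemma}\label{Potential}
Every $f\in T(G,\e;A)$ has the form $\delta_\e c$, and the values of
$c$ at one vertex of each component can be prescribed freely and
determine $c$. In particular, if $|A|=q$, there are exactly $q^k$ such
maps $c$.
\end{lemma}
\begin{proof}
Choose a spanning tree in each component. The prescribed values extend
uniquely to a map $c$ with $\delta_\e c=f$ on the trees. Any other edge
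closes a circuit with tree edges, so the tension $f-\delta_\e c$
vanishes on that edge too.
\end{proof}

\begin{lemma}\label{Cut}
Let $\e,\varrho$ be orientations and $D=E(\e\neq\varrho)$. The
following are equivalent:
\begin{enumerate}
\item[(a)] $\e\sim\varrho$;
\item[(b)] the indicator function $1_D$ belongs to $T(G,\e;\Z)$;
\item[(c)] every traversal of a circuit has as many forward edges
under $\e$ as under $\varrho$.
\end{enumerate}
Hence $\sim$ is an equivalence relation, and it preserves acyclicity.
\end{lemma}
\begin{proof}
The signed sum of $1_D$ around a circuit of $(G,\e)$ is the difference
of the two numbers in (c), so (b) and (c) are equivalent. A directed
bond whose arrows leave $S$ has indicator function $\delta_\e1_S$, so
(a) implies (b).

Assume (b), and write $1_D=\delta_\e h$ with $h:V\to\Z$. Then $D$ is
the cut between the vertices with $h$ even and those with $h$ odd. It
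is also the disjoint union of the directed cuts leaving the sets
$S_j=\{v\mid h(v)\geq j\}$, $j\in\Z$. To split the cut leaving $S_j$,
let $X$ be a component of the subgraph induced by $S_j$, and let $Y$ be
a component of $G-X$ adjacent to $X$. The edges between $X$ and $Y$
are directed from $X$ to $Y$. They form a bond, because $Y$ and its
complement in its component of $G$ are both connected. As $X$ and $Y$
vary, these bonds partition the cut. This proves (a).

The last sentence of the lemma is immediate from (c).
\end{proof}

\section{Chromatic polynomials of acyclic orientations}

The functions $\chi(G,\varrho;q)$ and $\bar\chi(G,\varrho;q)$ are
Stanley's strict and weak order polynomials. We recall how they are
computed by sorting.

\begin{lemma}[Stanley]\label{Order}
For $\varrho\in\AO$, the functions $\chi(G,\varrho;q)$ and
$\bar\chi(G,\varrho;q)$ are polynomials of degree $n$ with positive
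leading coefficients. Both are divisible by $t^k$, and
$\chi(G,\varrho;-t)=(-1)^n\bar\chi(G,\varrho;t)$.
\end{lemma}
\begin{proof}
Number the vertices $1,\ldots,n$ so that $u>v$ for every arrow
$u\to v$. Let $L$ be the nonempty set of orderings $w_1\cdots w_n$ of
$V$ in which the head of each arrow precedes its tail. Let $d(w)$ be
the number of descents $w_i>w_{i+1}$.

Given a $q$-coloring $c$, list the vertices by increasing color. If
ties are broken by increasing number, the list lies in $L$ exactly when
$\delta_\varrho c\geq0$. The colorings producing a given list $w$ are
then those with $c(w_1)\leq\cdots\leq c(w_n)$, strictly at the $d(w)$
descents. If ties are broken by decreasing number, the list lies in $L$
exactly when $\delta_\varrho c>0$, and strictness is required at the
other $n-1-d(w)$ steps. With $s$ steps required to be strict, there
are $\binom{q+n-1-s}{n}$ such sequences of colors. Therefore
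\[
\bar\chi(G,\varrho;q)=\sum_{w\in L}\binom{q+n-1-d(w)}{n},\qquad
\chi(G,\varrho;q)=\sum_{w\in L}\binom{q+d(w)}{n}.
\]
This gives the degree and leading coefficient, and reciprocity holds
term by term. Since $0\leq d(w)<n$, both polynomials vanish at $0$.
Each is the product of the corresponding polynomials of the $k$
components of $G$, and so is divisible by $t^k$.
\end{proof}

\section{Division of integral tensions}

The following proposition is the heart of the paper. Its cases $a=b=1$
and $a=b=0$ are the identities \eqref{Key}.

\begin{prop}\label{Division}
Let $\e$ be an orientation, $q\geq1$, and $a,b\in\{0,1\}$. Let
$N_{ab}(q)$ be the number of $f\in T(G,\e;\Z)$ with $a\leq f\leq q-b$.
Then $q^kN_{ab}(q)$ is the number of pairs $(\varrho,c)$, where
$\varrho\sim\e$ and $c$ is a $q$-coloring, such that
\begin{equation}\label{Compatible}
\delta_\varrho c\geq b\ \text{ on }E(\e\neq\varrho),\qquad
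\delta_\varrho c\geq a\ \text{ on the other edges}.
\end{equation}
\end{prop}
\begin{proof}
By Lemma~\ref{Potential} with $A=\Z/q\Z$, each integral tension $f$ is
congruent to $\delta_\e c$ modulo $q$ for exactly $q^k$ of the
$q$-colorings $c$. In other words, it can be written in exactly $q^k$
ways as
\[
f=qg+\delta_\e c,\qquad g\in T(G,\e;\Z),\quad c\text{ a $q$-coloring}.
\]
So $q^kN_{ab}(q)$ counts the pairs $(g,c)$ with $a\leq qg+\delta_\e
c\leq q-b$. Since $|\delta_\e c|\leq q-1$, these bounds force $g$ to
take only the values $0$ and $1$. By Lemma~\ref{Cut}, the tensions $g$
of this kind are exactly the indicator functions of the sets
$E(\e\neq\varrho)$ with $\varrho\sim\e$. Where $g=0$ we have
$f=\delta_\varrho c$, and the bounds reduce to $\delta_\varrho c\geq
a$. Where $g=1$ we have $f=q-\delta_\varrho c$, and they reduce to
$\delta_\varrho c\geq b$.
\end{proof}

{\sc Proof of Theorem~\ref{Integral}.} Let $\e\in\AO$. Every
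$\varrho\sim\e$ is acyclic, so Lemma~\ref{Order} applies to each term
on the right of \eqref{Key}. Dividing by $q^k$ shows that
$\tau_\Z(G,\e;q)$ and $\bar\tau_\Z(G,\e;q)$ are polynomials of degree
$n-k=r$ with positive leading coefficients, and gives the reciprocity
law in \eqref{Local-RL}.

For the value at zero, take $a=0$ and $b=1$. Condition
\eqref{Compatible} depends only on the relative order of the colors.
Hence $q^kN_{01}(q)=M(q)$ for all $q\geq1$, where
$M(t)=\sum_{j=1}^n m_j\binom tj$ and $m_j$ counts the pairs
$(\varrho,c)$ that satisfy \eqref{Compatible} and use exactly the
colors $0,\ldots,j-1$. For $q\geq2$ we have
$N_{01}(q)=\bar\tau_\Z(G,\e;q-1)$, so
$M(t)=t^k\bar\tau_\Z(G,\e;t-1)$ as polynomials. Setting $t=1$ gives
\[
\bar\tau_\Z(G,\e;0)=M(1)=N_{01}(1)=1,
\]
because $N_{01}(1)$ counts only the zero tension.

Finally, given a nowhere-zero integral tension $f$ of any fixed
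orientation, reverse the edges where $f<0$ and replace $f$ by $|f|$.
This is a bijection onto the pairs consisting of an orientation and a
positive integral tension of it. Such an orientation is acyclic, since
positive numbers cannot sum to zero around a directed circuit. This
proves the first formula in \eqref{Integral-Sum}, and the second holds
by definition. The remaining assertions follow by summing over $\AO$.
\qed

\begin{rmk}
In \cite{Chen}, $\bar\tau_\Z(G,\e;t)$ and $\tau_\Z(G,\e;t)$ are
introduced as the Ehrhart polynomials of the convex hull $P$ of the
$0$-$1$ tensions and of its relative interior. That definition agrees
with ours. Indeed, let $f=\delta_\e p$ be a real tension with $0\leq
f\leq1$. Each $\delta_\e\lfloor p+s\rfloor$ is a $0$-$1$ tension, and
$f=\int_0^1\delta_\e\lfloor p+s\rfloor\,ds$. Thus
$P=\{f\in T(G,\e;\R)\mid0\leq f\leq1\}$. If $\e$ is acyclic and the
vertices are numbered as in Lemma~\ref{Order}, then $p(v)=v/n$ gives
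$0<\delta_\e p<1$. So the relative interior of $P$ is defined by the
strict inequalities.
\end{rmk}

\section{Reciprocity for the modular tension polynomial}

It remains to add up \eqref{Key} over the cut-equivalence classes.
\vspace{1ex}

{\sc Proof of Theorem~\ref{Modular}.} Let $|A|=q$. A map $c:V\to A$
gives adjacent vertices different values exactly when $\delta_\e c$ is
nowhere zero. By Lemma~\ref{Potential}, $q^k\tau(G,q)$ is therefore the
number of proper $q$-colorings, whatever $\e$ and $A$ may be. A proper
$q$-coloring satisfies $\delta_\varrho c>0$ for exactly one orientation
$\varrho$, and this orientation is acyclic. By \eqref{Key},
\[
q^k\tau(G,q)=\sum_{\varrho\in\AO}\chi(G,\varrho;q)
=\sum_{\e\in[\AO]}\ \sum_{\varrho\sim\e}\chi(G,\varrho;q)
=q^k\sum_{\e\in[\AO]}\tau_\Z(G,\e;q).
\]
This is the first formula in \eqref{Modular-Sum}, and the second holds
by definition. By \eqref{Key}, each summand in both formulas depends
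only on the class of $\e$. The summands have degree $r$ and positive
leading coefficients, so both sums have degree $r$. Summing
\eqref{Local-RL} over $[\AO]$ gives $\tau(G,-t)=(-1)^r\bar\tau(G,t)$
and $(-1)^r\tau(G,0)=\bar\tau(G,0)=\bigl|[\AO]\bigr|$. \qed

\section{Values of the Tutte polynomial}

For $X\subseteq E$, let $r(X)$ be $n$ minus the number of components
of $(V,X)$. The Tutte polynomial is
\[
T(G;x,y)=\sum_{X\subseteq E}(x-1)^{r-r(X)}(y-1)^{|X|-r(X)}.
\]

{\sc Proof of Corollary~\ref{Tutte}.} Exactly $q^{n-r(X)}$ of the
$q$-colorings give equal colors to the two ends of each edge of $X$.
Counting proper colorings by inclusion-exclusion and dividing by $q^k$,
we obtain the familiar formula
\[
\tau(G,q)=\sum_{X\subseteq E}(-1)^{|X|}q^{r-r(X)}=(-1)^rT(G;1-q,0).
\]
Substitute $q=1-t$ and apply Theorem~\ref{Modular}. \qed

\begin{exmp}
Let $G$ be $K_4$ with one edge removed, the graph considered at the end
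of \cite{Chen}. Its $18$ acyclic orientations fall into four classes.
Two classes consist of four linear orders each. Each of the other two
consists of two linear orders and three orientations in which just the
two nonadjacent vertices are incomparable. A linear order has
$\chi(G,\varrho;q)=\binom q4$, and an orientation of the second kind
has $\chi(G,\varrho;q)=2\binom q4+\binom q3$. By \eqref{Key}, the
polynomials $\tau_\Z(G,\e;q)$ of the two types of class are
\[
\alpha=\frac4q\binom q4=\binom{q-1}{3},\qquad
\beta=\frac8q\binom q4+\frac3q\binom q3=\frac{(q-1)(q-2)(2q-3)}{6}.
\]
Both equal $-1$ at $q=0$, and
\begin{align*}
\tau(G,q)&=2\alpha+2\beta=(q-1)(q-2)^2,\\
\tau_\Z(G,q)&=8\alpha+10\beta=\tfrac13(q-1)(q-2)(14q-27).
\end{align*}
Thus $-\tau(G,0)=4$ and $-\tau_\Z(G,0)=18$. The second formula corrects
the one printed in the arXiv version of \cite{Chen}. That expression
equals $8$ at $q=2$, whereas a graph containing a triangle has no
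integral tension with all values $\pm1$.
\end{exmp}

\end{document}
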